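\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\rW}{\mathrm W}
\newcommand{\mB}{\mathcal B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\ul}{{\underline\lambda}}
\newcommand{\on}{\operatorname}
\newcommand{\Av}{\on{Av}}
\newcommand{\Ind}{\on{Ind}_{T\subset B}^G}
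\newcommand{\Tot}{\on{Tot}}
\newcommand{\pr}{\on{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sign}{\on{sign}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\is}{\simeq}

\begin{document}
\title{Schubert cells and the Braverman-Kazhdan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem on the acyclicity of gamma $D$-modules on a reductive group, which was conjectured by Braverman and Kazhdan. A cancellation among Schubert cells reduces the theorem to semisimple rank one, where it comes down to the acyclicity of the exponential $D$-module on the line. The proof uses no Harish-Chandra bimodules, categorical centers, character sheaves or Mellin transforms, and it needs no positivity assumption.
\end{abstract}

\maketitle

\section{Introduction}
The Fourier transform on square matrices is built from the exponential of the trace. Let $U$ be the group of upper unitriangular matrices and let $g$ be an invertible matrix that is not upper triangular. The trace is a non-constant affine function on $gU$, so its exponential has no cohomology there.

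Now let $G$ be a connected reductive group with a Borel subgroup $B=TU$. Braverman and Kazhdan \cite{BK,BK1} defined non-linear Fourier transforms on $G$. Their kernels are the \emph{gamma sheaves} $\Psi_{G,\rho}$, indexed by suitable representations $\rho$ of the dual group. They showed that these transforms commute with induction if the above vanishing persists:

\begin{conjecture}[\cite{BK}]\label{conj}
The direct image $(\pi_U)_!\Psi_{G,\rho}$ under $\pi_U:G\to G/U$ vanishes outside $T=B/U$.
\end{conjecture}

The conjecture was proved in semisimple rank one in \cite{BK1}, and for $\on{GL}_n$ by Cheng and Ng\^o \cite{CN}, who used an induction based on mirabolic subgroups. Chen \cite{C1} proved its $D$-module version for every $G$. His proof uses the Mellin transform and the description of character $D$-modules as a Drinfeld center of Harish-Chandra bimodules \cite{BFO}. He then treated a larger class of complexes, the strongly central ones, including $\ell$-adic ones in almost all characteristics \cite{C2,C3}. Bezrukavnikov, Ionov, Tolmachov and Varshavsky \cite{BITV} removed the restriction on the characteristic by realizing the equivariant derived category of $G$ as a categorical center. Gannon and Ginzburg \cite{GG} deduced the $D$-module statement from an equivalence between modules over the quantized universal centralizer and very central $D$-modules on $G$. Each of these proofs for general $G$ passes through a theorem on categorical centers. The purpose of this paper is to give a direct proof.

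We work over $\bC$. Let $\rW$ be the Weyl group, let $\ul=(\lambda_1,\dots,\lambda_r)$ be a $\rW$-stable collection of cocharacters of $T$, and let $c\in\bC^\times$. The direct image of the connection $e^{c(x_1+\dots+x_r)}$ under $\prod\lambda_i:\bG_m^r\to T$ is a $\rW$-equivariant complex $\Psi_{\ul,c}$. The gamma $D$-module on $G$ is
\[\Psi_{G,\ul,c}=\Ind(\Psi_{\ul,c})^{\rW}\]
(see \S\ref{ind} and \S\ref{gamma}). Write $\Av_U=(\pi_U)_*$, and let $i:T\to G/U$ be the inclusion.

\begin{thm}[see Corollary \ref{main cor}]\label{intro gamma}
There is an isomorphism $\Av_U(\Psi_{G,\ul,c})\is i_*\Psi_{\ul,c}$. In particular, $\Av_U(\Psi_{G,\ul,c})$ vanishes outside $T$.
\end{thm}

This contains the main theorem of \cite{C1} and its corollary (Theorems 1.3 and 5.2 and Corollary 5.3 there). Under the positivity assumption of that paper, Verdier duality turns the vanishing into the $D$-module form of Conjecture \ref{conj}.

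We use only one property of $\Psi_{\ul,c}$: each simple reflection acts by $-1$ on its cohomology along the corresponding coroot. We call this the \emph{sign condition} (Definition \ref{sign}).

\begin{thm}[see Theorem \ref{main}]\label{intro general}
If a $\rW$-equivariant holonomic complex $\mF$ on $T$ satisfies the sign condition, then $\Av_U(\Ind(\mF)^{\rW})\is i_*\mF$.
\end{thm}

The proof is an induction on the semisimple rank. Fix $g\notin B$ and let $M$ be the cohomology of $\Ind(\mF)$ along $gU$. For a parabolic subgroup $P\supset B$ with Weyl group $\rW_P$, the coinvariants $M_{\rW_P}$ are the cohomology of a complex on $G/P$. Given a closed union $Y$ of Schubert cells in $G/B$, we restrict these complexes to the images of $Y$ and assemble them, for all $P\neq G$, into one total complex. By the theorem for Levi subgroups, the contributions of each cell cancel, except for the open cell. So the total complex is acyclic when $Y$ is the complement of the open cell. In rank at least two this $Y$ still maps onto $G/P$ for a maximal $P$. The surjection $M_{\rW_P}\to M_{\rW}$ then factors through zero, and hence $M_{\rW}=0$.

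This reduction to rank one is the contribution of the paper. Its ingredients have the following sources. The cancellation is the combinatorial mechanism of the Solomon-Tits theorem \cite{S}. Similar alternating sums over Schubert varieties appear, in Grothendieck groups attached to loop groups, in the stabilization theorems of Bezrukavnikov-Kazhdan-Varshavsky \cite{BKV} and Chen \cite{C4}; in \cite{C4} the acyclicity theorem is an input. The sign condition is a rank one form of Chen's centrality condition \cite{C2}, which can be tested on simple reflections \cite[\S2.1]{BD}. The rank one geometry goes back to \cite{BK1}. Our verification of the sign condition adapts Deligne's computation of the symmetric group action on Kloosterman sheaves \cite[7.20]{D}; compare \cite{CN,C2}.

Section 2 fixes notation and lists the standard facts that we use. Section 3 constructs the complexes attached to Schubert varieties and computes them in three cases. Section 4 checks the sign condition for gamma $D$-modules. Section 5 proves the two theorems.

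\section{Notations}
\subsection{Group data}\label{group}
Let $G\supset B=TU$ be as above, over $\bC$. Let $\Pi$ be the set of simple roots and put $n=|\Pi|$. For $\alpha\in\Pi$ we write $\alpha^\vee$ for the coroot and $s_\alpha$ for the reflection. The regular semisimple loci are $G_{rs}$ and $T_{rs}$.

A subset $I\subset\Pi$ determines a subgroup $\rW_I\subset\rW$ and a parabolic subgroup $P_I\supset B$ with Levi factor $L_I\supset T$. Put $\mB_I=G/P_I$, so that $\mB=\mB_\emptyset$ is the flag variety and $\mB_\Pi=\pt$. The projections are $p_I:\mB\to\mB_I$ and $p_{IJ}:\mB_I\to\mB_J$ for $I\subset J$. For $Y\subset\mB$ we put $Y_I=p_I(Y)$.

Let $C_w=BwB/B$ be the Schubert cells, $C_e=\{o\}$ the base point and $C_{w_0}$ the open cell. Set
\[A(w)=\{\alpha\in\Pi\mid w\alpha>0\}=\{\alpha\in\Pi\mid ws_\alpha>w\}.\]
This set is $\Pi$ only for $w=e$, and it is empty only for $w=w_0$. The preimage of $p_I(C_w)$ in $\mB$ is the union of the $C_v$ with $v\in w\rW_I$. If $I\subset A(w)$, then $w$ is the smallest element of $w\rW_I$ in the Bruhat order, the map $C_w\to p_I(C_w)$ is an isomorphism, and $w^{-1}Uw\cap L_I=U\cap L_I$.

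\subsection{$D$-modules}\label{dmod}
We write $D(X)$ for the bounded derived category of holonomic $D$-modules on $X$, and $\omega_X$ for the dualizing complex. Restriction always means $!$-restriction. For a locally closed $Z\subset X$, the de Rham cohomology complex of the restriction of $\mM$ to $Z$ is denoted by $R\Gamma_{\dR}(Z,\mM)$. Pull-backs along projections are omitted inside $\otimes^!$.

Let $\mT=[T/\rW]$ be the quotient stack. Thus $D(X\times\mT)$ consists of the $\rW$-equivariant complexes on $X\times T$. When a finite group acts on a complex, its invariants form a direct summand, which we identify with the coinvariants.

Besides base change and the projection and K\"unneth formulas, we use the following standard facts (see \cite{HTT} for background).
\begin{enumerate}
\item[(D1)] If $Z'$ is closed in $Z$, the cone of $R\Gamma_{\dR}(Z',\mM)\to R\Gamma_{\dR}(Z,\mM)$ is $R\Gamma_{\dR}(Z\setminus Z',\mM)$.
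\item[(D2)] A morphism in $D(X)$ is an isomorphism if its restriction to every closed point is an isomorphism.
\item[(D3)] If $f$ is a bundle of affine spaces of dimension $d$, then $f_*f^!\is[2d]$.
\item[(D4)] Let $f:Z\to X$ be proper, with $Z$ smooth of pure dimension $d$, and let $X^\circ\subset X$ be open. Call $f$ \emph{small relative to $X^\circ$} if it is finite over $X^\circ$ and the part of $Z\times_XZ$ over $X\setminus X^\circ$ has dimension less than $d$. In that case $f_*\omega_Z[-d]$ is a $D$-module, equal to the minimal extension of its restriction to $X^\circ$. In particular, its endomorphisms over $X^\circ$ extend uniquely to $X$.
\end{enumerate}

In order to form total complexes, we give $D(X)$ its usual enhancement as a stable $\infty$-category, for which direct images are functorial \cite[Chapter 4]{GR}. A functor from a finite poset to $D(\pt)$ can be represented by a strictly commutative diagram of complexes of vector spaces \cite[Proposition 4.2.4.4]{Lur}. The enhancement is needed only for Lemma \ref{diagram}.

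\section{Induction and Schubert varieties}
Throughout this section $\mF$ is an object of $D(\mT)$.

\subsection{Induction functors}\label{ind}
Let $\widetilde G=\{(x,yB)\in G\times\mB\mid y^{-1}xy\in B\}$. Let $\tilde q:\widetilde G\to G$ be the first projection, and let $\tilde c:\widetilde G\to T$ send $(x,yB)$ to $y^{-1}xy\bmod U$. The map $\tilde q$ is small relative to $G_{rs}$ \cite{L}. Over $G_{rs}$ it is the $\rW$-torsor $G/T\times T_{rs}\to G_{rs}$, with deck transformations $(yT,t)\mapsto(yw^{-1}T,w(t))$.

For $I\subset\Pi$ put $X_I=G\times\mB_I\times\mT$, and define
\[h_I:\widetilde G\to X_I,\quad(x,b)\mapsto(x,p_I(b),\tilde c(x,b)),\qquad \mS_I=(h_I)_*\omega_{\widetilde G}.\]
Since $\tilde q$ factors through $h_I$, the latter is small relative to the preimage of $G_{rs}$. Over $G_{rs}$ it is invariant under the deck transformations in $\rW_I$. By (D4), the complex $\mS_I[-\dim G]$ is a $D$-module, the deck transformations define an action of $\rW_I$ on it, and the identification $(p_{IJ})_*\mS_I=\mS_J$ is $\rW_I$-equivariant.

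Let $\mK_I=(\mS_I)_{\rW_I}$ be the coinvariants. For $I\subset J$ we have split surjections
\begin{equation}\label{proj}
(p_{IJ})_*\mK_I=(\mS_J)_{\rW_I}\longrightarrow(\mS_J)_{\rW_J}=\mK_J,
\end{equation}
and these are compatible with composition.

By the projection formula,
\[\Ind(\mF):=\tilde q_*\tilde c^!\mF[-2\dim U]\is(\pr_G)_*(\mS_\Pi\otimes^!\mF)[-2\dim U].\]
So $\rW$ acts on $\Ind(\mF)$ through $\mS_\Pi$. This is the usual action \cite[\S3.2]{C3}. Over $G_{rs}$ it is given by deck transformations and the equivariant structure of $\mF$. That property determines it whenever $\Ind(\mF)$ is a minimal extension from $G_{rs}$, which is how the action is defined in \cite{CN} and used in \cite{C1}.

The closed embedding $B=B\times\{o\}\subset\widetilde G$, together with (D3), gives a morphism
\[\phi:i_*\mF\longrightarrow\Av_U(\Ind(\mF))\longrightarrow\Av_U(\Ind(\mF)^{\rW}).\]

\subsection{The complexes $\sH_I$}
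Fix $g\in G$. For a locally closed subset $Z\subset\mB_I$ put
\[\sH_I(Z)=R\Gamma_{\dR}(gU\times Z\times\mT,\ \mK_I\otimes^!\mF).\]
Suppose that $I\subset J$, that $Z'\subset\mB_J$ is locally closed, and that $Z$ is closed in $p_{IJ}^{-1}(Z')$. Then \eqref{proj} induces a map
\begin{equation}\label{maps}
\sH_I(Z)\longrightarrow\sH_I(p_{IJ}^{-1}(Z'))\longrightarrow\sH_J(Z').
\end{equation}
By base change, the restriction of $\phi[2\dim U]$ to the point $gU\in G/U$ is the special case
\[\phi_g:\sH_\emptyset(o)\longrightarrow\sH_\Pi(\pt).\]

\begin{lemma}\label{diagram}
Consider the pairs $(I,Y)$ with $I\subset\Pi$ and $Y\subset\mB$ a closed union of Schubert cells, ordered by inclusion. The complexes $\sH_I(Y_I)$ and the maps \eqref{maps} can be represented by a strictly commutative diagram indexed by this poset.
\end{lemma}
\begin{proof}
By \S\ref{dmod} it is enough to construct a functor from the poset to the $\infty$-category $D(\pt)$. Let $\mathcal C$ be the Grothendieck construction \cite[\S3.2]{Lur} of $(I,Y)\mapsto D(X_I)$. Its objects are triples $(I,Y,\mM)$ with $\mM\in D(X_I)$. The space of maps from $(I,Y,\mM)$ to $(J,Y',\mN)$ is $\on{Map}((p_{IJ})_*\mM,\mN)$ if $(I,Y)\leq(J,Y')$, and is empty otherwise.

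The two sides of \eqref{proj} are $D$-modules placed in the same degree, so there are no negative Ext groups between them. Hence the triples $(I,Y,\mK_I)$ span an ordinary category, and the maps \eqref{proj} define a functor $(I,Y)\mapsto(I,Y,\mK_I)$.

Consider the full subcategory of $\mathcal C$ in which $\mM$ is supported over $Y_I$. Since $p_{IJ}(Y_I)\subset Y'_J$ whenever $(I,Y)\leq(J,Y')$, its inclusion has a right adjoint. This adjoint replaces $\mM$ by $k_*k^!\mM$, where $k$ is the embedding of $G\times Y_I\times\mT$. Compose our functor with this adjoint, then with the direct image $\mathcal C\to D(X_\Pi)$, and finally with $R\Gamma_{\dR}(gU\times\mT,-\otimes^!\mF)$. The result is the required functor.
\end{proof}

\subsection{Restriction to the torus and to Levi subgroups}
The next lemma is a form of the Mackey formula.

\begin{lemma}\label{mackey}
If $g\in B$, then $\phi_g$ is an isomorphism.
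\end{lemma}
\begin{proof}
Let $Z=\tilde q^{-1}(B)$ and let $Z_w$ be its part over $C_w$. Define $f:Z\to T\times\mT$ by $f(x,b)=(x\bmod U,\tilde c(x,b))$. By base change, $\mathcal R=f_*\omega_Z$ inherits an action of $\rW$ from $\mS_\Pi$. The map $\phi_g$ is obtained by applying $R\Gamma_{\dR}(\{g\bmod U\}\times\mT,-\otimes^!\mF)$ to
\[\psi:f_*\omega_{Z_e}\longrightarrow\mathcal R\longrightarrow\mathcal R_{\rW}.\]
We show that $\psi$ is an isomorphism. This is true over $T_{rs}\times\mT$, because over $T_{rs}U\subset G_{rs}$ the map $Z\to B$ is a $\rW$-torsor and $Z_e$ is a section of it.

The variety $Z_w\is C_w\times(B\cap wBw^{-1})$ is a bundle of affine spaces of dimension $\dim U$ over the graph of $w^{-1}$ in $T\times T$. Filter $\mathcal R$ by the $Z_w$ and apply (D3). It follows that the pull-back of $\mathcal R[-\dim G]$ to $T\times T$ is a $D$-module, and that each of its composition factors is the direct image of the structure sheaf of the graph of an element of $\rW$. The same then holds for the source and target of $\psi[-\dim G]$. None of these simple modules vanishes on $T_{rs}\times T$. So the kernel and cokernel of $\psi[-\dim G]$ are zero.
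\end{proof}

We may regard $\mF$ as a $\rW_I$-equivariant complex and apply our constructions to $L_I$. We write $\phi^I_l$, for $l\in L_I$, for the resulting analogue of $\phi_g$.

\begin{lemma}\label{levi}
Let $I\subset A(w)$, and suppose that $\phi^I_l$ is an isomorphism for every $l\in L_I$. Then $\sH_\emptyset(C_w)\to\sH_I(p_I(C_w))$ is an isomorphism.
\end{lemma}
\begin{proof}
The map is the de Rham cohomology of a morphism of holonomic complexes on $p_I(C_w)\is C_w$. By (D2) and base change, it suffices to show that
\begin{equation}\label{point}
\sH_\emptyset(b)\longrightarrow\sH_I(p_I(b))
\end{equation}
is an isomorphism for each $b\in C_w$. Write $b=yB$ with $y\in U\dot w$, where $\dot w$ represents $w$. The action of $G$ on $\widetilde G$ preserves $\tilde c$ and commutes with deck transformations. Acting by $y^{-1}$, we may replace $b$ by $o$, provided that we replace $gU$ by $V=y^{-1}gUy$. This is a left coset of $U'=w^{-1}Uw$.

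Put $P=P_I$ and $L=L_I$, and let $\rho:P\to L$ be the projection. The fiber of $\widetilde G\to\mB_I$ over $p_I(o)$ is $P\times_L\widetilde L$. Inside it, the fiber of $\widetilde G\to\mB$ over $o$ is $B=P\times_L(B\cap L)$. So the restriction of $\mS_I$ to $G\times\{p_I(o)\}\times\mT$ is obtained from the analogue of $\mS_\Pi$ for $L$ by pulling back along $\rho$ and pushing forward along $P\times[T/\rW_I]\to G\times\mT$. This identification respects the maps coming from the fibers over $o$. It respects the actions of $\rW_I$ over $P\cap G_{rs}$, where both are given by deck transformations. By (D4) it respects them everywhere, since $P\times_L\widetilde L\to P$ is small relative to $P\cap G_{rs}$.

Therefore \eqref{point} is given by the same formula as $\phi^I_l$, with $R\Gamma_{\dR}(V\cap P,\rho^!(-))$ in place of $R\Gamma_{\dR}(l(U\cap L),-)$. If $V\cap P$ is empty, both sides of \eqref{point} vanish. Otherwise $V\cap P$ is a left coset of
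\[U'\cap P=(U\cap L)\ltimes(U'\cap\ker\rho).\]
Then $\rho$ makes $V\cap P$ a bundle of affine spaces over a coset $l(U\cap L)$. By (D3), the map \eqref{point} is a shift of $\phi^I_l$.
\end{proof}

\subsection{Semisimple rank one}
For $\alpha\in\Pi$ and $z\in\ker\alpha\subset T$, consider
\[f_{\alpha,z}:\bG_m\to T,\qquad a\mapsto z\alpha^\vee(a).\]
This map intertwines $a\mapsto a^{-1}$ with $s_\alpha$. Hence $s_\alpha$ acts on $H^*_{\dR}(\bG_m,f_{\alpha,z}^!\mF)$.

\begin{definition}\label{sign}
The complex $\mF$ satisfies the \emph{sign condition} if $s_\alpha$ acts on this space by $-1$ for all $\alpha\in\Pi$ and $z\in\ker\alpha$.
\end{definition}

The sign condition for $G$ implies the sign condition for each $L_I$.

\begin{lemma}\label{rank one}
If $n=1$, $g\notin B$ and $\mF$ satisfies the sign condition, then $\sH_\Pi(\pt)=0$.
\end{lemma}
\begin{proof}
Let $\Pi=\{\alpha\}$, and let $\iota:\on{SL}_2\to G$ be the root homomorphism. Write $g=z\iota(g_0)$ with $z$ in the center $\ker\alpha$ of $G$. This identifies $gU$ with $g_0U_0$, where $U_0\subset\on{SL}_2$ is the upper unitriangular group. The matrices in $g_0U_0$ share the same nonzero lower left entry. So the trace is an isomorphism $g_0U_0\is\bA^1$, and an eigenline of such a matrix is determined by its eigenvalue $a$.

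Thus $a$ identifies $\tilde q^{-1}(gU)$ with $\bG_m$. In this coordinate $\tilde q(a)=a+a^{-1}$ and $\tilde c=f_{\alpha,z}$. On the regular semisimple locus $a\neq\pm1$, the deck transformation is $a\mapsto a^{-1}$. The restriction of $\mS_\Pi$ to $gU\times\mT$ is the direct image of $\omega_{\bG_m}$ under a finite map. By (D4), the action of $s_\alpha$ on it is induced by $a\mapsto a^{-1}$ everywhere. Hence
\[\sH_\Pi(\pt)=R\Gamma_{\dR}(\bG_m,f_{\alpha,z}^!\mF)_{\langle s_\alpha\rangle}=0.\qedhere\]
\end{proof}

\section{Gamma $D$-modules}
\subsection{Gamma $D$-modules on $T$ and on $G$}\label{gamma}
We recall the construction of \cite{BK1}, with the conventions of \cite[\S4]{C1}. Let $c\in\bC^\times$, and let $\ul=(\lambda_1,\dots,\lambda_r)$ be a collection of cocharacters that is $\rW$-stable, counting multiplicities. Let $\mE=\mathcal O\cdot e^{c(x_1+\dots+x_r)}$ be the exponential connection on $\bG_m^r$, and put
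\[\pr_\ul:\bG_m^r\to T,\quad x\mapsto\prod_j\lambda_j(x_j),\qquad\Psi_{\ul,c}=(\pr_\ul)_*\mE.\]
The group
\[\rW'=\{(w,\eta)\in\rW\times\mathrm S_r\mid w\lambda_j=\lambda_{\eta(j)}\text{ for all }j\}\]
surjects onto $\rW$. It acts on $\bG_m^r$ and on $\mE$ by permuting coordinates, and $\pr_\ul$ is equivariant. So $\Psi_{\ul,c}$ is $\rW'$-equivariant. We twist this structure by the character $\sign(w)\sign(\eta)$. The kernel of $\rW'\to\rW$ then acts trivially \cite[7.20]{D}, \cite{BK1}, and $\Psi_{\ul,c}$ becomes an object of $D(\mT)$. By definition, $\Psi_{G,\ul,c}=\Ind(\Psi_{\ul,c})^{\rW}$.

\begin{proposition}\label{key}
The complex $\Psi_{\ul,c}$ satisfies the sign condition.
\end{proposition}

\subsection{Proof of Proposition \ref{key}}
Fix $\alpha\in\Pi$ and $z\in\ker\alpha$. By base change, $H^*_{\dR}(\bG_m,f_{\alpha,z}^!\Psi_{\ul,c})$ is, up to a shift, the de Rham cohomology $H$ of the connection $e^{c(x_1+\dots+x_r)}$ on
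\[Z=\{(x,a)\in\bG_m^r\times\bG_m\mid\pr_\ul(x)=z\alpha^\vee(a)\}.\]
Put $m_j=\langle\alpha,\lambda_j\rangle$. The reflection $s_\alpha$ fixes the $\lambda_j$ with $m_j=0$, and exchanges those with $m_j>0$ and those with $m_j<0$. So it has a lift $(s_\alpha,\eta)\in\rW'$ in which $\eta$ is the product of disjoint transpositions $(j\ \eta(j))$, one for each $j$ with $m_j>0$. By definition, $s_\alpha$ acts on $H$ as $-\sign(\eta)\,\tau$, where $\tau(x,a)=(\eta x,a^{-1})$. We must show that $\tau$ acts by $\sign(\eta)$.

Let $m_j>0$ and $k=\eta(j)$, so that $\lambda_k=\lambda_j-m_j\alpha^\vee$. In the coordinates $x$ and $a'=ax_k^{m_j}$, the equation of $Z$ reads
\[\lambda_j(x_jx_k)\prod_{l\neq j,k}\lambda_l(x_l)=z\alpha^\vee(a').\]
Hence $Z$ has an involution $\tau_j$ that exchanges $x_j$ with $x_k$ and fixes $a'$ and the other $x_l$. The quotient $Z/\tau_j$ is a product $\bA^1\times Z'$. Here $u=x_j+x_k$ is the coordinate on $\bA^1$, and $Z'$ is cut out by the above equation in the torus with coordinates $x_jx_k$, $a'$ and the other $x_l$.

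The $\tau_j$-invariant part of $H$ is the cohomology of $e^{cu}\boxtimes e^{c\sum_{l\neq j,k}x_l}$ on this quotient. It vanishes by the K\"unneth formula, because $\partial_u+c$ is bijective on $\bC[u]$. So each $\tau_j$ acts on $H$ by $-1$.

Finally, $\tau_j$ multiplies $a$ by $(x_{\eta(j)}/x_j)^{m_j}$. The product of all the $\tau_j$ therefore sends $x$ to $\eta x$ and multiplies $a$ by $\alpha(\pr_\ul(x))^{-1}=a^{-2}$. So this product is $\tau$, and $\tau$ acts by $\sign(\eta)$.\qed

\section{The Braverman-Kazhdan conjecture}
Fix $\mF\in D(\mT)$ and $g\in G$, and choose a diagram as in Lemma \ref{diagram}. For a closed union $Y\subset\mB$ of Schubert cells, let $\Tot(Y)$ be the total complex of
\begin{equation}\label{cube}
\sH_\emptyset(Y)\longrightarrow\bigoplus_{|I|=1}\sH_I(Y_I)\longrightarrow\cdots\longrightarrow\bigoplus_{|I|=n-1}\sH_I(Y_I).
\end{equation}
The arrows are sums of the maps \eqref{maps} with the usual Koszul signs, and the last column is placed in degree zero. Note that the term $I=\Pi$ is left out.

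\begin{thm}\label{main}
If $\mF$ satisfies the sign condition, then
\[\phi:i_*\mF\longrightarrow\Av_U(\Ind(\mF)^{\rW})\]
is an isomorphism.
\end{thm}
\begin{proof}
By (D2) we must show that every $\phi_g$ is an isomorphism. We use induction on $n$. Lemma \ref{mackey} settles the case $g\in B$, and with it the case $n=0$. Let $g\notin B$. Then $gU$ does not meet $B$, so $\sH_\emptyset(o)=0$, and we must prove that $\sH_\Pi(\pt)=0$. For $n=1$ this is Lemma \ref{rank one}.

Let $n\geq2$. Take $Y=\mB\setminus C_{w_0}$ and any $J\subset\Pi$ with $|J|=n-1$. Since $J$ contains a root $\alpha$ and $p_J(C_{w_0})=p_J(C_{w_0s_\alpha})$, we have $Y_J=\mB_J$. Consider the maps of complexes
\[\sH_J(\mB_J)\longrightarrow\Tot(Y)\longrightarrow\sH_\Pi(\pt).\]
The first is the inclusion of a summand of the last column of \eqref{cube}. The second is the Koszul differential to the omitted term $I=\Pi$. Up to sign, the composite is induced by the split surjection \eqref{proj} for $J\subset\Pi$, so it is surjective on cohomology. But $\Tot(Y)$ is acyclic, by the induction hypothesis and Lemma \ref{cancel} below. Hence $\sH_\Pi(\pt)=0$.
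\end{proof}

\begin{corollary}\label{main cor}
For every $\rW$-stable $\ul$ and every $c\in\bC^\times$, the complex $\Av_U(\Psi_{G,\ul,c})$ is isomorphic to $i_*\Psi_{\ul,c}$, and so is supported on $T$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{key}.
\end{proof}

\subsection{Cancellation lemma}

\begin{lemma}\label{cancel}
Let $g\notin B$. Suppose that $\phi^I_l$ is an isomorphism for all $I\subsetneq\Pi$ and $l\in L_I$. Then $\Tot(Y)$ is acyclic for every closed union of Schubert cells $Y\neq\mB$.
\end{lemma}
\begin{proof}
We use induction on the number of cells, starting with $Y=\emptyset$. Write $Y=Y'\sqcup C_w$ with $Y'$ closed. Since $Y\neq\mB$, we have $w\neq w_0$. The cone of $\Tot(Y')\to\Tot(Y)$ is the total complex formed as in \eqref{cube} from
\[\sD_I=\on{cone}\bigl(\sH_I(Y'_I)\to\sH_I(Y_I)\bigr),\qquad I\subsetneq\Pi.\]
It suffices to show that this total complex is acyclic. By (D1), $\sD_I\is\sH_I(Y_I\setminus Y'_I)$.

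Suppose first that $I\not\subset A(w)$. Then $ws_\alpha<w$ for some $\alpha\in I$. The cell $C_{ws_\alpha}$ lies in $Y'$ and has the same image in $\mB_I$ as $C_w$. So $Y_I=Y'_I$, and $\sD_I$ is acyclic.

Suppose next that $I\subset A(w)$. Every cell $C_v$ with $v\in w\rW_I$ has $C_w$ in its closure, so none of them lies in $Y'$. Thus $Y_I\setminus Y'_I=p_I(C_w)$, and the preimage of this set in $Y$ is $C_w$. The map $\sD_\emptyset\to\sD_I$ is therefore the map $\sH_\emptyset(C_w)\to\sH_I(p_I(C_w))$. It is a quasi-isomorphism by Lemma \ref{levi}.

If $w=e$, then $\sD_\emptyset\is\sH_\emptyset(o)=0$, so every $\sD_I$ is acyclic. Otherwise $A(w)$ is a nonempty proper subset of $\Pi$. Taking the cohomology of each $\sD_I$, we then obtain the tensor product of $H^*(\sD_\emptyset)$ with the Koszul complex
\[\bigoplus_{I\subset A(w)}\bC\ =\ \bigotimes_{\alpha\in A(w)}\bigl(\bC\xrightarrow{\ \mathrm{id}\ }\bC\bigr).\]
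This complex is exact, so the total complex is acyclic.
\end{proof}

\begin{thebibliography}{BITV}

\bibitem[BD]{BD} R. Bezrukavnikov, T. Deshpande, \emph{Vanishing sheaves and the geometric Whittaker model}, arXiv:2310.14834.

\bibitem[BFO]{BFO} R. Bezrukavnikov, M. Finkelberg, V. Ostrik, \emph{Character $D$-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. 188 (2012), 589--620.

\bibitem[BITV]{BITV} R. Bezrukavnikov, A. Ionov, K. Tolmachov, Y. Varshavsky, \emph{Equivariant derived category of a reductive group as a categorical center}, arXiv:2305.02980.

\bibitem[BKV]{BKV} R. Bezrukavnikov, D. Kazhdan, Y. Varshavsky, \emph{A categorical approach to the stable center conjecture}, Ast\'erisque 369 (2015); arXiv:1307.4669.

\bibitem[BK]{BK} A. Braverman, D. Kazhdan, \emph{$\gamma$-functions of representations and lifting}, Geom. Funct. Anal., Special Volume (2000), Part I, 237--278.

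\bibitem[BK1]{BK1} A. Braverman, D. Kazhdan, \emph{$\gamma$-sheaves on reductive groups}, in Studies in memory of Issai Schur, Progr. Math. 210, Birkh\"auser, 2003, 27--47.

\bibitem[C1]{C1} T.-H. Chen, \emph{Non-linear Fourier transforms and the Braverman-Kazhdan conjecture}, arXiv:1609.03221.

\bibitem[C2]{C2} T.-H. Chen, \emph{A vanishing conjecture: the $\on{GL}_n$ case}, arXiv:1902.11190.

\bibitem[C3]{C3} T.-H. Chen, \emph{On the conjectures of Braverman-Kazhdan}, arXiv:1909.05467.

\bibitem[C4]{C4} T.-H. Chen, \emph{Towards the depth zero stable Bernstein center conjecture}, arXiv:2303.13454.

\bibitem[CN]{CN} S. Cheng, B. C. Ng\^o, \emph{On a conjecture of Braverman and Kazhdan}, arXiv:1602.05688.

\bibitem[D]{D} P. Deligne, \emph{Applications de la formule des traces aux sommes trigonom\'etriques}, in Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

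\bibitem[GR]{GR} D. Gaitsgory, N. Rozenblyum, \emph{A study in derived algebraic geometry, Vol. II}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[GG]{GG} T. Gannon, V. Ginzburg, \emph{Quantization of the universal centralizer and central $D$-modules}, arXiv:2409.18054.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem[Lur]{Lur} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[L]{L} G. Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981), 169--178.

\bibitem[S]{S} L. Solomon, \emph{The Steinberg character of a finite group with $BN$-pair}, in Theory of finite groups, Benjamin, 1969, 213--221.

\end{thebibliography}

\end{document}
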